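\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks, citecolor = blue]{hyperref}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\numberwithin{prop}{section}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Subgroups inducing the same character]{Subgroups inducing the same character
and number fields sharing an $L$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brooks, Gornet and Gustafson constructed $2^{(1/4+o(1))(\log_2 n)^2}$ non-conjugate subgroups of index $n$ with a common permutation character. We show that the constant $\frac 14$ is optimal among all finite groups. This determines, up to $o(1)$ in that constant, how many number fields of degree at most $n$ can share a Dedekind zeta function, and how many isospectral hyperbolic surfaces Sunada's method can produce. For Hecke $L$-functions we show that the optimal constant is $\frac 12$, and that groups of central type attain it.
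\end{abstract}

\maketitle

\section{Introduction}

This paper is about a pair of counting problems:

\begin{enumerate}
\item How many subgroups of a finite group can induce the same character?

\item How many number fields can have the same $L$-function?
\end{enumerate}

The Chebotarev density theorem turns the second problem into the first, and the first also governs Sunada's construction of isospectral manifolds. We find the asymptotics of the logarithm of the answer, both for permutation characters (Dedekind zeta functions) and for monomial characters (Hecke $L$-functions). We begin with the group theory. All logarithms are to base $2$.

\subsection{Counting subgroups}
For a subgroup $H$ of a finite group $G$, write $1_H^G$ for the permutation representation on $G/H$. Two subgroups are \emph{Gassmann equivalent} if these representations are isomorphic. Let $f(n)$ be the supremum, over all finite groups, of the number of pairwise non-conjugate, Gassmann equivalent subgroups of index at most $n$. The best known construction dates from 1998.

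\begin{thm}[Brooks--Gornet--Gustafson \cite{BGG}] \label{thm:bgg}
For every prime $p$ and every $e \ge 1$, some $p$-group has $p^{e(e-1)}$ pairwise non-conjugate, Gassmann equivalent subgroups of index $p^{2e}$.
\end{thm}

Thus $\log f(n) \ge (\frac 14 + o(1)) (\log n)^2$. Our first result is the matching upper bound. It only requires the permutation representations to occur inside a common representation.

\begin{thm} \label{thm1}
Let $\rho$ be a complex representation of a finite group $G$ with $\dim \rho \le n$, and let $p$ be a prime. The number of subgroups $H$ such that $1_H^G$ is a subrepresentation of $\rho$ and $|G:H|$ has no prime factor less than $p$ is at most
\[ 2^{\left( \frac{1}{4 \log p} + o(1) \right) (\log n)^2}, \]
where $o(1) \to 0$ as $n \to \infty$, uniformly in $G$, $\rho$ and $p$. In particular,
\[ \log f(n) \sim \tfrac 14 (\log n)^2. \]
\end{thm}

The constant $\frac 14$ is familiar from Borovik, Pyber and Shalev \cite{BPS}, who bounded the number of subgroups of a group of order $n$. Palcoux and Spiga \cite{PS} have a sharp form of that bound for the subgroups containing a fixed subgroup of index $n$. These are the cases of Theorem \ref{thm1} in which every $H$ lies in one interval of index $n$. Gassmann equivalent subgroups come with no such interval, and $G$ may have order as large as $n!$. A bound $n^{O(\log n)}$ with an unspecified constant follows quickly from a theorem of Pyber (Lemma \ref{lem:max}). The work in this paper lies in finding the constant.

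Now let $f^*(n)$ be defined like $f(n)$, except that we ask the subgroups $H$ to carry linear characters $\psi$ for which the $\Ind_H^G \psi$ are all isomorphic.

\begin{thm} \label{thm2}
Let $G$ and $\rho$ be as above. The number of pairs $(H, \psi)$, with $\psi$ a linear character of $H \le G$ and $\Ind_H^G \psi$ a subrepresentation of $\rho$, is at most $2^{(1/2+o(1))(\log n)^2}$, uniformly in $G$ and $\rho$. Moreover,
\[ \log f^*(n) \sim \tfrac 12 (\log n)^2. \]
\end{thm}

Both theorems come from the following reduction. It says that, after a negligible number of choices, each $H$ is close to a subgroup with abelian quotient. We write $J'$ for the derived subgroup of $J$.

\begin{thm} \label{thm3}
For each $\eps > 0$ there is a constant $C$ such that the following holds for all large $n$. Given $G$ and $\rho$ with $\dim \rho \le n$, there is a random subgroup $J$ of $G$ such that, for every $H$ with $1_H^G$ a subrepresentation of $\rho$, the inequalities
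\begin{equation} \label{eq:serve}
 |H : H \cap J| \le n^{\eps}, \qquad |J' : H \cap J'| \le C
\end{equation}
hold together with probability at least $n^{-\eps \log n}$.
\end{thm}

Our approach has a parallel in work of Martin and Walji \cite{MW}, who studied how often two irreducible characters agree. They separate two sources of coincidences. One is twisting by linear characters, which produces Serre's extremal examples. The other is a primitive part, which is rigid and can be analyzed through kernels. We make a similar separation for a whole family of representations, in place of a pair. Primitive steps turn out to offer only polynomially many choices, and the main term comes entirely from linear characters of a single subgroup $J$.

The proof of Theorem \ref{thm3} is organized in the spirit of the container method \cite{BMS, ST}, and it uses the theorem of Schlichting \cite{Sch} and Bergman--Lenstra \cite{BeLe} on almost normal subgroups. It depends on the classification of finite simple groups through Theorems \ref{thm:pyber} and \ref{thm:lmm} below.

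\subsection{Counting number fields and surfaces}
Let $K$ be a number field and $\psi$ a Hecke character of $K$ of finite order, viewed as a character of $\Gal(\bar \Q/K)$. Then $L(s, \psi)$ is the Artin $L$-function of the representation of $\Gal(\bar \Q/\Q)$ induced from $\psi$, and $\zeta_K(s)$ is the case $\psi = 1$. By the Chebotarev density theorem, this $L$-function determines the induced representation (cf.\ \cite{Per}). So all pairs $(K, \psi)$ with a given $L$-function correspond to subgroups of one finite Galois group, and isomorphic fields correspond to conjugate subgroups. Our extremal examples are $p$-groups, which are Galois groups over $\Q$ by Shafarevich's theorem. Hence we get

\begin{cor} \label{cor:fields}
\begin{enumerate}
\item The maximal number of non-isomorphic number fields of degree at most $n$ with the same Dedekind zeta function is $2^{(1/4+o(1))(\log n)^2}$.

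\item For a fixed prime $p$ and fields of degree exactly $p^k$, the maximal number is $p^{(1/4+o(1))k^2}$.

\item The maximal number of non-isomorphic number fields of degree at most $n$ which carry finite order Hecke characters with the same $L$-function is $2^{(1/2+o(1))(\log n)^2}$.
\end{enumerate}
\end{cor}

One may also ask that the zeta functions agree only at most primes. Mantilla-Soler \cite{MS} proved that two fields of degree $n$ have the same zeta function if their splitting types differ on a set of density less than $\frac 1{4n^2}$, and conjectured that $\frac 2{n^2}$ suffices. The orthogonality argument and the construction of Serre recalled in \cite{MW} adapt directly to prove this.

\begin{prop} \label{prop:density}
Two number fields of degree $n$ with different zeta functions have different splitting types on a set of primes of density at least $\frac 2{n^2}$. If $n \ge 2$ is a power of $2$, there is a field of degree $n$ for which infinitely many others give density exactly $\frac 2{n^2}$.
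\end{prop}

So the number of degree $n$ fields agreeing with a given one outside density less than $\frac 2{n^2}$ obeys the bound of Corollary \ref{cor:fields}(1), while at density $\frac 2{n^2}$ it can be infinite.

The original purpose of Theorem \ref{thm:bgg} was geometric. By a \emph{Sunada family} we mean a set of pairwise non-isometric closed orientable hyperbolic surfaces $\Gamma_i \backslash \mathbb H^2$, where the $\Gamma_i$ have finite index in one discrete group of isometries and have the same permutation character there. Such surfaces are isospectral \cite{Sun}. The families of size $g^{c \log g}$ in \cite{BGG} are the largest known isospectral families in genus $g$ (see \cite{Par, BL}). They are optimal for the method, including the constant.

\begin{cor} \label{cor:sunada}
The maximal size of a Sunada family of genus at most $g$ is $2^{(1/4+o(1))(\log g)^2}$.
\end{cor}

We do not treat isospectral families that are not of this form. For arbitrary families, see Parlier's upper bound $g^{154g}$ in \cite{Par}.

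\section{Notation and Background}

Groups are finite until Section \ref{sec:surfaces}, and representations are complex. We write $\sigma \subset \rho$ if $\sigma$ is isomorphic to a subrepresentation of $\rho$. A \emph{constituent} is always irreducible and is taken up to isomorphism. For a representation $\theta$, we write $\theta(1)$ for its dimension and $\theta^H$ for its space of $H$-fixed vectors. We put $x^y = y^{-1}xy$ and $[x,y] = x^{-1}x^y$. The \emph{core} of a subgroup is the intersection of its conjugates. Throughout, $\ell = \log n$.

\subsection{Facts about finite groups}

We quote three results.

\begin{thm}[Pyber; see \cite{Lub, LPS}] \label{thm:pyber}
There is an absolute constant $b$ such that a finite group has at most $m^b$ maximal subgroups of index $m$ with trivial core.
\end{thm}

\begin{thm}[Lucchini--Menegazzo--Morigi \cite{LMM}] \label{thm:lmm}
A primitive permutation group of degree $m \ge 3$ can be generated by $O(\log m/\sqrt{\log \log m})$ elements.
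\end{thm}

\begin{thm}[Isaacs--Passman; see {\cite[Ch.~12]{Isa}}] \label{thm:ip}
If every irreducible representation of a finite group has dimension at most $d$, then the group has an abelian subgroup whose index is bounded in terms of $d$.
\end{thm}

Next is the theorem of Schlichting \cite{Sch} and Bergman--Lenstra \cite{BeLe}. We include the standard argument, since we need the bounds to be uniform.

\begin{lemma} \label{lem:bl}
Let $B \le J$, and let $u$ be an integer with $|B : B \cap B^y| \le u$ for all $y \in J$. Then there is $N \lhd J$ such that $|B : B \cap N|$ and $|N : B \cap N|$ are bounded in terms of $u$.
\end{lemma}

\begin{proof}
For nonempty $I \subset J/B$, let $J_I$ be its pointwise stabilizer, and let $\mu(I) \le u$ be the largest length of an orbit of $J_I$ on $J/B$. Put $\mu_r = \min \{ \mu(I) : |I| \le r \}$. This sequence is non-increasing and takes at most $u$ values. So there is an $r$, bounded in terms of $u$, with $\mu_r = \mu_{r(1+ru)}$. Call this value $\mu$.

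When $\mu(I) = \mu$, let $N_I$ be the group of elements of $J$ preserving each $J_I$-orbit of length $\mu$. Then $J_I \le N_I$ and $|N_I| \le u|B|$. If $I \subset \tilde I$ and $\mu(I) = \mu(\tilde I) = \mu$, then every $J_{\tilde I}$-orbit of length $\mu$ is a $J_I$-orbit, so $N_I \le N_{\tilde I}$.

Fix $I$ with $|I| \le r$ and $\mu(I) = \mu$. Note $|J_I| \ge |B|/u^{r-1}$. Start from $I_0 = I$. As long as some translate $gI$ has $J_{gI} \not\le N_{I_j}$, put $I_{j+1} = I_j \cup gI$. For $j \le ru$ we have $\mu(I_j) = \mu$, and each step at least doubles $|N_{I_j}|$. The process therefore stops at some $j \le r \log u < ru$. The normal closure $N$ of $J_I$ then lies in $N_{I_j}$. Thus $|N| \le u|B|$ and $|B : B \cap N| \le u^{r-1}$, which gives both bounds.
\end{proof}

We also record two elementary counts.

\begin{lemma} \label{lem:easy}
\begin{enumerate}
\item If an abelian group $U$ can be generated by $d$ elements, then at least half of all $(d+2)$-tuples in $U$ generate it.

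\item If $|G:X| \le n^2$, then $X$ is contained with index at most $t$ in at most $n^{2 \log t}$ subgroups of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), $U$ has fewer than $p^d$ subgroups of prime index $p$, and $\sum_p p^{-2} < \frac 12$. For (2), such a subgroup is generated by $X$ and $\lfloor \log t \rfloor$ further cosets of $X$.
\end{proof}

\subsection{The Heisenberg constructions} \label{sec:constructions}

We first recall the proof of Theorem \ref{thm:bgg}. Let $q = p^e$, and give $G = \F_q^3$ the product
\[ (x,y,z)(\tilde x, \tilde y, \tilde z) = (x + \tilde x, y + \tilde y, z + \tilde z + x \tilde y). \]
Each of the $p^{e^2}$ additive maps $c : \F_q \to \F_q$ defines a subgroup $H_c = \{ (x,0,c(x)) \}$ of index $q^2$. For $x \ne 0$, the conjugacy class of $(x,0,z)$ is $\{x\} \times \{0\} \times \F_q$. So all $H_c$ meet each class in the same number of elements, and they are Gassmann equivalent. Conjugation changes $c$ by an $\F_q$-linear map, which leaves $p^{e^2}/q$ conjugacy classes. Taking the direct product of $G$ with a cyclic group of order $p$ gives the same number of classes in index $p^{2e+1}$.

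For monomial characters we use groups of central type, as in Serre's construction. Let $P$ be the extraspecial group of order $2^{2k+1}$ and plus type, with center $Z$. Its faithful irreducible character $\chi$ has degree $2^k$ and vanishes off $Z$. The maximal abelian subgroups of $P$ are the preimages of the Lagrangian subspaces of $P/Z$. They are normal, and there are $\prod_{i=1}^k (2^i+1)$ of them. Each one induces $\chi$ from any linear character that is nontrivial on $Z$. Hence
\begin{equation} \label{eq:lower}
 f^*(2^k) \ge 2^{k(k+1)/2}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:density}]
Let $\phi$ be the difference of the two permutation characters, on a common finite Galois group. It is a nonzero virtual character of degree $0$, so the mean of $|\phi|^2$ is at least $2$. Both characters take values in $[0,n]$, so $|\phi| \le n$. Therefore $\phi \ne 0$ on a proportion at least $\frac 2{n^2}$ of the group, and Chebotarev's theorem gives the first claim.

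Now let $n = 2^{k+1}$ and take $P$ as above (of order $2$ if $k=0$). Let $L \le P$ be elementary abelian of order $2^{k+1}$, with a character $\psi$ nontrivial on $Z$. In $G = P \times \{ \pm 1 \}$, consider the kernels of the characters $\psi \otimes 1$ and $\psi \otimes \sgn$ of $L \times \{ \pm 1 \}$. They have index $n$, and their permutation characters differ by $\chi \otimes (1 - \sgn)$. This is supported on $Z \times \{ -1 \}$. No element outside that set has a power inside it, so the cycle types differ exactly there, on a proportion $\frac 2{n^2}$ of $G$. Finally, fix a $P$-extension of $\Q$ and vary the quadratic field corresponding to $\{ \pm 1 \}$. The first field stays fixed, while the second runs through infinitely many fields.
\end{proof}

\section{General Methods} \label{sec:general}

In this section we prove Theorem \ref{thm3}. Fix $G$ and $\rho$ with $\dim \rho \le n$, where $n \ge 2$.

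\subsection{Admissible subgroups and primitive steps}

For $H \le J \le G$, call $H$ \emph{admissible in $J$} if $1_H^J \subset \rho|_J$. In that case:
\begin{enumerate}[(a)]
\item $|J:H| \le n$;
\item every subgroup between $H$ and $J$ is admissible in $J$;
\item $H \cap L$ is admissible in $L$ for every $L \le J$, since $L/(H \cap L)$ is an $L$-orbit in $J/H$.
\end{enumerate}
We use these facts without comment. Let $\cA_r(J) = \cA_r(J; \rho)$ be the set of admissible subgroups of $J$ of index at most $r$.

\begin{lemma} \label{lem:max}
There is an absolute integer constant $a$ such that each $L \le G$ has fewer than $n^a$ admissible maximal subgroups. Consequently $|\cA_r(L)| \le n^{a \log r}$.
\end{lemma}

\begin{proof}
Let $M$ be such a subgroup, and let $\theta$ be a nontrivial constituent of $1_M^L$. Then $\ker \theta$ contains the core of $M$. If $\ker \theta \not\le M$, then $L = M \ker \theta$ would fix the nonzero space $\theta^M$, which is impossible. So the core of $M$ equals $\ker \theta$, and there are at most $n$ possible cores. For each core and each index $m \le n$, Theorem \ref{thm:pyber} allows at most $m^b$ subgroups. This proves the first claim. For the second, join a member of $\cA_r(L)$ to $L$ by a chain of at most $\log r$ maximal inclusions.
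\end{proof}

\subsection{Frames and moves}

Fix $\eps \le \frac 12$ with $1/\eps$ an integer. In the rest of this section, \emph{bounded} means bounded in terms of $\eps$ alone, and $n$ is large in terms of $\eps$.

A \emph{frame} is a pair $F = (J,D)$ with $D \lhd J \le G$. We say a subgroup $H$ \emph{fits} $F$ if $(H \cap J)' \le D$. Its \emph{height} in $F$ is
\[ h(H,F) = |J : H \cap J| \cdot |D : H \cap D| \cdot |H : H \cap J|^{1/\eps}. \]
The plan is to reduce the height by random guesses that do not depend on $H$.

For $R \le D$ and $x_1, \dots, x_k \in N_J(R)$, define the frame
\[ F(R; x_1, \dots, x_k) = \bigl( \{ y \in N_J(R) : [x_i, y] \in R \text{ for all } i \}, \, R \bigr). \]
For $k = 0$ this is $F(R) = (N_J(R), R)$. The following random frames are the \emph{moves} at $F$. There is one move for each value of the integer parameters $1 \le r, s \le \ell$ and $0 \le k \le \ell$ appearing in it. Every choice is uniform. If a choice or formula makes no sense, the move returns $F$.

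\begin{enumerate}[(M1)]
\item Choose $R \in \cA_r(D)$ and $x_1, \dots, x_k \in J$. Return $F(R; x_1, \dots, x_k)$.

\item Choose a constituent $\theta$ of $\rho|_J$, and then a subgroup $R$ with $D \cap \ker \theta \le R \le D$. Return $F(R)$.

\item Choose $S \in \cA_r(D)$ and $x_1, \dots, x_k \in J$, and then an admissible maximal subgroup $M_0$ of $\langle S, x_1, \dots, x_k \rangle$. Return $F(M_0 \cap S)$.

\item Choose $J_1 \in \cA_r(J)$, a constituent $\theta$ of $\rho|_{J_1}$, and $x_1, \dots, x_k \in J$. With $T = \langle \ker \theta, x_1, \dots, x_k \rangle$, return $(T, T \cap D)$.

\item Choose $J_1 \in \cA_r(J)$ and then $J_2 \in \cA_r(J_1; \rho^{\otimes s})$. Return $(J_2, J_2')$.
\end{enumerate}

There are $O(\ell^2)$ moves, hence at most $n$. Each one replaces $J$ by a subgroup of $J$.

Suppose $H$ is admissible in $G$ and fits $F$. Call $H$ \emph{unstable} in $F$ if, for some move $F_1$ and some real $\lambda \ge 2$,
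\begin{equation} \label{eq:unstable}
 \Pr \bigl( H \text{ fits } F_1 \text{ and } h(H,F_1) \le h(H,F)/\lambda \bigr) \ge n^{1 - \eps \log \lambda}.
\end{equation}
Otherwise call $H$ \emph{stable}. We will use stability in the following form, for $c \ge 0$.

\medskip
\noindent $(*)$ \emph{If, with probability at least $n^{-c}$, some move gives a frame which $H$ fits and divides the height by at least $\lambda$, then $\lambda < 2^{(c+1)/\eps}$.}
\medskip

\subsection{Stable subgroups}

\begin{prop} \label{prop:stable}
There is a bounded $C$ with the following property. If $H$ is stable in $F = (J,D)$, then with probability at least $n^{-C}$ some move of type {\rm (M5)} returns a frame $(J_2, J_2')$ with
\[ |H \cap J : H \cap J_2| \le C, \qquad |J_2' : H \cap J_2'| \le C. \]
\end{prop}

\begin{proof}
Replacing $H$ by $H \cap J$ changes neither the ratios of heights nor the conclusion. So assume that $H \le J$, that $H$ is admissible in $J$, and that $H' \le D$. Put $A = HD$. Then $A/D$ is abelian and $h(H,F) = |J:H| \, |A:H|$.

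Let $H \le M \le A$ and $R = M \cap D$. Then $M = HR$, the subgroup $R$ is normal in $M$ with $M/R$ abelian, and $R$ is admissible in $D$ with $|D:R| = |A:M|$. Thus $H$ fits $F(R)$, and
\begin{equation} \label{eq:drop}
 h(H,F)/h(H,F(R)) = |J : N_J(R)| \cdot |A:M|.
\end{equation}
For a representation $\theta$ of $J$, write $D_\theta = D \cap \ker \theta$.

\medskip
{\bf Step 1: A gap among the constituents of $1_H^J$.}
Suppose $|A:M| \le r \le \ell$. By Lemma \ref{lem:max}, (M1) with $k=0$ returns $F(R)$ with probability at least $n^{-a \log r}$. By $(*)$ and \eqref{eq:drop}, the number of $J$-conjugates of $R$ is bounded in terms of $r$ and $\eps$. Hence so is the index in $D$ of their intersection, which acts trivially on $J/M$. We obtain an increasing function $c(r) \ge r$, depending only on $\eps$, such that
\begin{equation} \label{eq:cr}
 |D : D_\theta| \le c(r) \quad \text{for every constituent $\theta$ of $1_M^J$}.
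\end{equation}

Put $\kappa = 2^{3/\eps}$. Call a constituent $\theta$ of $1_H^J$ \emph{small} if $|D : D_\theta| \le \ell$. For small $\theta$, take $M = HD_\theta$. There are at most $2^\ell = n$ subgroups between $D_\theta$ and $D$, so (M2) returns $F(M \cap D)$ with probability at least $n^{-2}$. By $(*)$ and \eqref{eq:drop},
\begin{equation} \label{eq:kappa}
 |A : HD_\theta| < \kappa.
\end{equation}
Since $\theta^M = \theta^H \ne 0$, we see that $\theta$ is a constituent of $1_M^J$. So \eqref{eq:cr} shows that every small $\theta$ in fact has $|D : D_\theta| \le c(\kappa)$.

Define
\[ B = \bigcap \, \{ M : H \le M \le A, \ |A:M| \le \kappa \}. \]
We claim:
\begin{enumerate}[(i)]
\item every constituent of $1_B^J$ is small;
\item if $H \le M \le A$ and $c(|A:M|) \le \ell$, then $B \le M$.
\end{enumerate}

By \eqref{eq:cr}, the constituents of $1_M^J$ are small for each $M$ in the definition of $B$. Suppose two overgroups $M_1, M_2$ of $H$ have this property. A constituent $\theta$ of $1_{M_1 \cap M_2}^J$ occurs in $1_{M_1}^J \otimes 1_{M_2}^J$, hence in $\theta_1 \otimes \theta_2$ with $\theta_1, \theta_2$ small. Then $D_\theta \ge D_{\theta_1} \cap D_{\theta_2}$, so $|D : D_\theta| \le c(\kappa)^2 \le \ell$. Thus $\theta$ is small, and (i) follows by induction.

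In (ii), all constituents $\theta$ of $1_M^J$ are small by \eqref{eq:cr}. For these, \eqref{eq:kappa} gives $B \le HD_\theta$, so $\theta^H = \theta^B$. Hence the $H$-fixed basis vector $M \in \C[J/M]$ is fixed by $B$. This proves (ii).

\medskip
{\bf Step 2: $B$ is almost normal.}
Put
\[ t = 2/\eps, \quad r = \kappa^t, \quad k = a \log r + 5, \quad \eta = 2^{-tk}, \quad u = t2^t/\eta. \]
We show that the set
\[ \Sigma = \{ y \in J : |B : B \cap B^y| \le u \} \]
has at least $\eta |J|$ elements. Suppose it does not.

Choose a random constituent $\theta$ of $1_B^J$ with probability $\theta(1) \dim \theta^B / |J:B|$. (This is the sampling distribution used for the hidden subgroup problem in \cite{HRT}.) Let $Y \le J$. If $Y \le BD_\theta$, then $\theta^B = \theta^{\langle B,Y \rangle}$. Since $\sum_\theta \theta(1) \dim \theta^{\langle B,Y \rangle} = |J : \langle B,Y \rangle|$, we get
\begin{equation} \label{eq:sample}
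 \Pr ( Y \le BD_\theta ) \le \frac 1{|\langle B,Y \rangle : B|} \le \frac 1{|Y : Y \cap B|}.
\end{equation}
Take independent samples $\theta_1, \dots, \theta_t$, and put $M = \bigcap_i BD_{\theta_i}$. By (i) and \eqref{eq:kappa}, we have $B \le M \le A$ and $|A:M| \le r$.

Fix $y \notin \Sigma$, and let $Y_j = B^y \cap \bigcap_{i \le j} BD_{\theta_i}$, with $Y_0 = B^y$. If $|B^y : Y_j| < 2^t$, then $|Y_j : Y_j \cap B| > u/2^t$. In that case \eqref{eq:sample} shows that $Y_{j+1} = Y_j$ with conditional probability at most $2^t/u$. Since $t$ strict inclusions give index at least $2^t$,
\[ \Pr \bigl( |B^y : B^y \cap M| < 2^t \bigr) \le t2^t/u = \eta. \]
Averaging over $y$, we can fix the $\theta_i$ so that $|B^y : B^y \cap M| \ge 2^t$ for all but at most $2\eta|J|$ elements $y \in J$.

Now put $R = M \cap D$, choose $x_1, \dots, x_k \in B$ uniformly, and write $F(R; x_1, \dots, x_k) = (J_0, R)$. As $M/R$ is abelian, $H \le M \le J_0$ and $H$ fits this frame. Every $y \in J_0$ has $x_i^y \in M$ for all $i$. Therefore the expected value of $|J_0|/|J|$ is at most $2\eta + 2^{-tk} = 3\eta$. So for at least half of the tuples in $B^k$ we have
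\[ |J:J_0| \ge (6\eta)^{-1} > 2^{tk-3}. \]
Since $|J:B| \le n$, the move (M1) produces $R$ together with such a tuple with probability at least $n^{-(a \log r + k + 1)}$. The height is then divided by at least $|J:J_0|$. By $(*)$,
\[ 2k - 3\eps = \eps(tk - 3) < a \log r + k + 2. \]
This contradicts the choice of $k$.

\medskip
{\bf Step 3: Passing to an abelian quotient.}
The set $\Sigma$ is symmetric and contains $B$, so $J_1 = \langle \Sigma \rangle$ contains $B$ and has index at most $1/\eta$ in $J$. An element of $\Sigma$-word length at least $3j$ gives $j+1$ disjoint translates of $\Sigma$. Hence all elements of $J_1$ have length less than $3/\eta$. The function $y \mapsto |B : B \cap B^y|$ is submultiplicative, so it is at most $u^{3/\eta}$ on $J_1$.

Apply Lemma \ref{lem:bl} to $B \le J_1$, obtaining $N_0 \lhd J_1$. Put $B^+ = BN_0$, and let $N \ge N_0$ be the core of $B^+$ in $J_1$. For some bounded $c_1$,
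\[ |B^+ : B| \le c_1, \qquad |B^+ : N| \le c_1. \]

We claim that every constituent $\theta$ of $1_{B^+}^{J_1}$ has bounded dimension. Let $T = H \ker \theta$. As $N \le \ker \theta$, we have $|T : \ker \theta| \le c_1$. So $T$ is generated by $\ker \theta$ and $\lceil \log c_1 \rceil$ cosets of it, each having density at least $1/(c_1 n)$ in $J$. Therefore (M4) returns $(T, T \cap D)$ with probability at least $n^{-c}$ for a bounded $c$. The subgroup $H$ fits this frame, and the height is divided by at least
\[ |J:T| \ge |J_1 : \ker \theta|/c_1 \ge \theta(1)^2/c_1. \]
The claim follows from $(*)$.

Some $s \le 1 + \log c_1$ conjugates of $B^+$ in $J_1$ intersect in $N$. Hence
\begin{equation} \label{eq:regular}
 1_N^{J_1} \subset \bigl( 1_{B^+}^{J_1} \bigr)^{\otimes s} \subset \rho^{\otimes s}|_{J_1}.
\end{equation}
By the first inclusion and the claim, all irreducible representations of $J_1/N$ have bounded dimension. Theorem \ref{thm:ip} gives an abelian subgroup $J_2/N$ of bounded index. Choose a bounded integer $r_1 \ge |J:J_2|$. By \eqref{eq:regular}, $J_2 \in \cA_{r_1}(J_1; \rho^{\otimes s})$. So Lemma \ref{lem:max}, applied to $\rho$ and to $\rho^{\otimes s}$, shows that (M5) returns $(J_2, J_2')$ with probability at least $n^{-a(s+1) \log r_1}$. Since $J_2' \le N \le B^+$,
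\begin{equation} \label{eq:J2}
 |H : H \cap J_2| \le r_1, \qquad |J_2' : H \cap J_2'| \le c_1 |B:H|.
\end{equation}

Every subgroup fits $(J_2, J_2')$. By \eqref{eq:J2}, the height of $H$ there is at most $|J:H| \cdot c_1|B:H| \cdot r_1^{1/\eps}$. So the height is divided by at least $|A:B|/(c_1 r_1^{1/\eps})$. One more use of $(*)$ shows that $|A:B| \le r_2$ for a bounded integer $r_2$.

\medskip
{\bf Step 4: $B = H$.}
Suppose not. Let $M$ be a maximal subgroup of $B$ containing $H$, and put $m = |B:M|$. As $B \not\le M$, (ii) gives $c(r_2 m) > \ell$. So $m$ exceeds any prescribed bound once $n$ is large.

Let $S = B \cap D \in \cA_{r_2}(D)$, and let $\Gamma$ be the primitive group induced by $B$ on $B/M$. The quotient of $\Gamma$ by the image of $S$ is abelian, and $H$ maps onto it because $B = HS$. By Theorem \ref{thm:lmm} and Lemma \ref{lem:easy}(1), there is an integer
\[ k = O(\log m/\sqrt{\log \log m}) \]
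such that, for at least half of the tuples $(x_i) \in H^k$, the group $L = \langle S, x_1, \dots, x_k \rangle$ maps onto $\Gamma$. Note that $k \le \ell$, as $m \le n$ and $m$ is large.

For such a tuple, $L$ is primitive on $B/M$. So $M_0 = M \cap L$ is an admissible maximal subgroup of $L$, and $M_0 \cap S = M \cap D$. By Lemma \ref{lem:max}, (M3) returns $F(M \cap D)$ with probability at least $n^{-(a \log r_2 + k + 1 + a)}$. By \eqref{eq:drop} the height is divided by at least $m$, so $(*)$ gives
\[ \eps \log m < a \log r_2 + k + a + 2. \]
This fails for large $m$. Hence $B = H$, and \eqref{eq:J2} is the desired conclusion.
\end{proof}

\subsection{Reduction to abelian quotients}

\begin{proof}[Proof of Theorem \ref{thm3}]
Consider the random walk on frames which, at each step, applies a uniformly chosen move. Let $H$ be admissible in $G$. We claim that if $H$ fits $F$ with height $h$, then with probability at least $h^{-\eps \ell}$ the walk started at $F$ reaches, within $\log h$ steps, a frame in which $H$ is stable and has height at most $h$.

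We use induction on $h$, noting that there are finitely many frames. If $H$ is stable in $F$, there is nothing to prove. Otherwise the move in \eqref{eq:unstable} is selected with probability at least $1/n$. So with probability at least $n^{-\eps \log \lambda} = \lambda^{-\eps \ell}$, the next frame is one that $H$ fits with height at most $h/\lambda \le h/2$. Since $\lambda^{-\eps \ell}(h/\lambda)^{-\eps \ell} = h^{-\eps \ell}$, the claim follows.

Now start at $(G,G)$, which every admissible $H$ fits with height at most $n^2$. Stop after a uniformly random number of steps between $0$ and $2\ell$. Apply one further random move, and output the first member of the resulting frame.

With probability at least $n^{-2\eps \ell}/(2\ell+1)$, we stop at a frame $(J,D)$ in which $H$ is stable with height at most $n^2$. By the definition of height, $|H : H \cap J| \le n^{2\eps}$ there. By Proposition \ref{prop:stable}, with conditional probability at least $n^{-C-1}$ the output $J_2$ satisfies
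\[ |H : H \cap J_2| \le Cn^{2\eps}, \qquad |J_2' : H \cap J_2'| \le C. \]
For large $n$ this is the theorem with $3\eps$ in place of $\eps$. As $\eps$ may be taken arbitrarily small, we are done.
\end{proof}

Say that $J$ \emph{serves} $H$ if \eqref{eq:serve} holds. Suppose that in some collection of admissible subgroups, every fixed $J$ serves at most $Y$ members. Taking expectations in Theorem \ref{thm3}, the collection has at most $n^{\eps \ell}Y$ members. The same holds for collections of pairs $(H, \psi)$. This is how the theorem is used below.

\section{Permutation characters}

Here we prove Theorem \ref{thm1}. Fix $0 < \eps \le \frac 12$ and a subgroup $J$. We count the admissible $H$ which are served by $J$ and whose index has no prime factor less than $p$.

\subsection{Subgroups with abelian quotient}

Put $H^+ = (H \cap J)J'$ and $m = |J : H^+|$. This subgroup is admissible in $J$. It is determined by the group $U$ of linear characters of $J/H^+$. The group $U$ has order $m$ and lies in the set of linear constituents of $\rho|_J$, which has at most $n$ elements.

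Now $m$ divides $|G:H| \, |H : H \cap J|$. So the part of $m$ made up of primes less than $p$ is at most $n^\eps$. Consequently $U$ can be generated by
\[ d = \left\lfloor \frac{\log m}{\log p} + \eps \ell \right\rfloor \]
elements. By Lemma \ref{lem:easy}(1), each such $U$ is generated by at least $m^{d+2}/2$ of the at most $n^{d+2}$ tuples of $d+2$ linear constituents. For given $m$, the number of possible $U$ is therefore at most
\[ 2 (n/m)^{d+2} \le 2n^{\eps \ell + 2} \, 2^{(\ell - \log m) \log m/\log p} \le 2n^{\eps \ell + 2} \, 2^{\ell^2/(4 \log p)}. \]
There are at most $n$ values of $m$.

\subsection{Recovering the subgroup}

We have $|H^+ : H \cap J| = |J' : H \cap J'| \le C$. So $H \cap J \in \cA_C(H^+)$, which leaves at most $n^{a \log C}$ choices by Lemma \ref{lem:max}. Next, $|G : H \cap J| \le n^2$ and $|H : H \cap J| \le n^\eps$. So Lemma \ref{lem:easy}(2) leaves at most $n^{2\eps \ell}$ choices for $H$.

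Including the factor $n^{\eps \ell}$ from Theorem \ref{thm3}, the logarithm of the total number of subgroups is at most
\[ \frac{\ell^2}{4 \log p} + 4\eps \ell^2 + O_\eps(\ell). \]
Letting $\eps \to 0$ proves the upper bound. Taking $p = 2$, and comparing with Theorem \ref{thm:bgg} for $e = \lfloor \ell/2 \rfloor$, gives the asymptotic for $f(n)$. This proves Theorem \ref{thm1}. Together with Section \ref{sec:constructions}, it also gives parts (1) and (2) of Corollary \ref{cor:fields}.

\section{Monomial characters}

Here we prove Theorem \ref{thm2}. The extremal examples have nilpotency class $2$, so we treat that case first.

\subsection{Groups of class two}

\begin{lemma} \label{lem:class2}
Let $J$ be nilpotent of class at most $2$, and let $\sigma$ be a representation of $J$ of dimension at most $n$. At most $2^{\ell^2/2 + O(\ell)}$ subgroups $H \ge J'$ have a linear character $\psi$ with $\Ind_H^J \psi \subset \sigma$.
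\end{lemma}

\begin{proof}
Fix a constituent $\theta$ of $\Ind_H^J \psi$. There are at most $n$ choices for it. Put $d = \theta(1)$, and let $Z \ge J'$ be the group of elements acting as scalars in $\theta$. Commutators define a nondegenerate alternating pairing on $J/Z$. The character of $\theta$ is nonzero exactly on $Z$, and $|J:Z| = d^2$. In particular, a linear character $\mu$ of $J$ satisfies $\theta \otimes \mu \simeq \theta$ if and only if it is trivial on $Z$.

As $H$ is normal, $\theta|_H$ is a sum of conjugates of $\psi$. Hence $I = HZ/Z$ is isotropic. Let $U$ be the character group of $J/H$, and let $U_0 \le U$ be that of $J/HZ$. We have
\[ \Ind_H^J \psi \subset \Ind_H^J (\theta|_H) = \bigoplus_{\mu \in U} \theta \otimes \mu, \]
and $\Ind_H^J \psi$ is unchanged by twisting with $U$. So its constituents are the $v = |U:U_0|$ distinct twists of $\theta$ by $U$, all with the same multiplicity $e$. Comparing dimensions gives
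\[ |U| = dev \le n, \qquad |U_0| = de, \qquad |I| = d/e. \]
Fix $e$ and $v$, in at most $n^2$ ways. Put $\alpha = \log d$, $\beta = \log e$ and $\gamma = \log v$, so that $\beta \le \alpha \le \ell - \beta - \gamma$.

First we count the possible $I$. Build a random isotropic subgroup as follows. Start with $I_0 = 1$, obtain $I_{j+1}$ by adjoining a uniform element of $I_j^\perp$ to $I_j$, and stop on reaching order at least $d/e$. Suppose $I_j$ is a proper subgroup of $I$ of order at least $2^j$. Then the new element lies in $I \setminus I_j$ with probability at least
\[ \frac{|I|}{2|I_j^\perp|} \ge \frac{2^{j-1}|I|}{d^2}. \]
At most $i = \alpha - \beta$ such steps are needed to reach $I$, and the displayed bounds are at most $1$ for $j < i$. Multiplying them bounds from below the probability of ending at $I$. Hence the logarithm of the number of possible $I$ is at most
\[ \sum_{0 \le j < \lfloor i \rfloor} (2\alpha - i + 1 - j) = \tfrac 12 (\alpha - \beta)(\alpha + 3\beta) + O(\ell). \]

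The subgroup $I$ determines $U_0$, and it remains to count the possible $U$. Every $\mu \in U$ is such that $\theta \otimes \mu$ has multiplicity at least $e$ in $\sigma$. At most $n/(de)$ irreducible representations of dimension $d$ have such a multiplicity, and each is a twist of $\theta$ in at most $d^2$ ways. So $U$ lies in a fixed set of at most $nd/e$ characters. By Lemma \ref{lem:easy}(1), at least half of the $(\lfloor \gamma \rfloor + 2)$-tuples in $U$ generate $U$ modulo $U_0$. The number of possible $U$ is therefore at most
\[ 2 \left( \frac{nd/e}{dev} \right)^{\lfloor \gamma \rfloor + 2} \le 2^{\gamma(\ell - 2\beta - \gamma) + O(\ell)}. \]

Finally, $(\alpha - \beta)(\alpha + 3\beta)$ increases with $\alpha$, so we may replace $\alpha$ by $\ell - \beta - \gamma$. The two main terms then add up to
\[ (\ell - 2\beta - \gamma) \left( \frac{\ell + 2\beta - \gamma}2 + \gamma \right) = \frac{\ell^2 - (2\beta + \gamma)^2}2 \le \frac{\ell^2}2. \]
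As $U$ determines $H$, the lemma follows.
\end{proof}

\subsection{The general case}

Suppose $\Ind_H^G \psi \subset \rho$. Then
\[ 1_H^G \subset \Ind_H^G \psi \otimes \Ind_H^G \bar \psi \subset \rho \otimes \bar \rho. \]
In this subsection, admissibility refers to $\rho \otimes \bar \rho$. Fix $0 < \eps \le \frac 12$, and apply Theorem \ref{thm3} to this representation, with $n^2$ and $\eps/4$ in place of $n$ and $\eps$. At the cost of a factor $n^{\eps \ell}$, it suffices to count the pairs $(H, \psi)$ satisfying \eqref{eq:serve} for one fixed $J$.

Put $E = H \cap J'$. It is admissible in $J'$ of index at most $C$, and $\psi|_E$ occurs in $\rho|_E$. So there are $n^{O_\eps(1)}$ choices for $(E, \psi|_E)$, and we fix one. Let $K$ be the kernel of $\psi|_E$. Let $J_1$ be the group of elements of $J$ that normalize $E$ and fix $\psi|_E$. Then $H \cap J \le J_1$, and $E/K$ is a cyclic central subgroup of $J_1/K$.

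The group $Y = J' \cap J_1$ is normal in $J_1$, contains $J_1'$, and satisfies $|Y:E| \le C$. Let $J_2$ be the centralizer of $Y/K$ in $J_1$. An automorphism of $Y/K$ that is trivial on $E/K$ and on $Y/E$ is given by an element of $\Hom(Y/E, E/K)$, which has order at most $C$. Taking $C$ to be an integer, we conclude that $|J_1 : J_2| \le C \cdot C!$. Also $E \le J_2$, and $J_2/K$ has class at most $2$ because $J_2' \le Y$. Note that $J_2$ depends only on $J$, $E$ and $\psi|_E$.

Put $H_2 = H \cap J_2$ and $H_3 = H_2 J_2'$. Then $|H_3 : H_2| \le C$. Since $J_2'K/K$ is central in $J_2/K$, the character $\psi|_{H_2}$ extends to a linear character $\psi_3$ of $H_3$. By Mackey's formula,
\[ \Ind_{H_3}^{J_2} \psi_3 \subset \Ind_{H_2}^{J_2} \psi \subset \rho|_{J_2}, \]
and the first two representations are trivial on $K$. Applying Lemma \ref{lem:class2} to $J_2/K$ and $\rho^K$, we find at most $2^{\ell^2/2 + O(\ell)}$ choices for $H_3$.

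Given $H_3$, Lemma \ref{lem:max} leaves $n^{O_\eps(1)}$ choices for $H_2$. We have $|H:H_2| \le C \cdot C! \cdot n^\eps$, and so $|G:H_2| \le n^2$ for large $n$. Thus Lemma \ref{lem:easy}(2) leaves at most $n^{2\eps \ell + O_\eps(1)}$ choices for $H$. There are at most $n$ choices for $\psi$, since it occurs in $\rho|_H$.

Altogether, the logarithm of the number of pairs is at most $\frac 12 \ell^2 + 3\eps \ell^2 + O_\eps(\ell)$. Letting $\eps \to 0$ and comparing with \eqref{eq:lower} proves Theorem \ref{thm2}, and with it Corollary \ref{cor:fields}(3).

\section{Sunada families} \label{sec:surfaces}

It remains to prove Corollary \ref{cor:sunada}. Let $\Gamma_i \le \Lambda$ define a Sunada family of genus at most $g$. A compact hyperbolic $2$-orbifold has area at least $\pi/42$, so $|\Lambda : \Gamma_i| \le 168(g-1)$. The common permutation representation has finite image, and its kernel lies in every $\Gamma_i$. Conjugate subgroups give isometric surfaces. Hence the family has at most $f(168(g-1))$ members, and Theorem \ref{thm1} gives the upper bound.

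The lower bound is the construction of \cite{BGG}, which we recall in order to track the constant. The Heisenberg group over $\F_{2^e}$ is generated by $2e$ elements. It is therefore a quotient of the fundamental group $\Lambda$ of a closed surface of genus $2e$. For $e \ge 2$ and a generic hyperbolic structure, $\Lambda$ is non-arithmetic and lies in no larger discrete group of isometries (cf.\ \cite{Gre}). By Margulis' theorem \cite{Mar}, $\Lambda$ is then its own commensurator. So two finite covers are isometric only if their groups are conjugate in $\Lambda$.

The subgroups of Section \ref{sec:constructions} thus give a Sunada family with $2^{e(e-1)}$ members, of genus $1 + 4^e(2e-1)$. The largest $e$ for which this genus is at most $g$ satisfies $2e \sim \log g$, which completes the proof.

\end{document}
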